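\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\noindent}
\newcommand{\done}{\ \ \rule{0.5em}{0.5em}\par\bigskip}

\begin{document}
\title{A short proof of the Gaussian quadrature formula for matrix valued
functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The matrix Gaussian quadrature formula of Sinap and Van Assche, with its
explicit coefficients and with multiple zeros allowed, is derived from the
spectral theorem for symmetric matrices, a division by $x-\lambda$ and two
applications of Parseval's identity. The argument extends a scalar one of
Degani, Schiff and Tannor and needs no recurrence relation.
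\end{abstract}

\section{Introduction}
Our purpose is to give a short proof of the main theorem of Sinap and Van
Assche \cite[Thm.~5.2]{SVA}: the zeros and rootvectors of the orthonormal
matrix polynomial $P_n(x)$ give a quadrature formula of degree of precision
$2n-1$, with coefficients that are explicit in terms of the reproducing
kernel. The original proof uses standard triples, division of matrix
polynomials, the three-term recurrence, the Christoffel-Darboux formula and
matrix Lagrange interpolation. None of these is needed here. We also reprove
that the degree is optimal and that the formula converges.

Section 2 recalls the terminology of Gohberg, Lancaster and Rodman \cite{GLR}
in which the theorem is stated, and Section 3 introduces the orthonormal
matrix polynomials, for which \cite{DPS} is a general reference. In Section 4
we prove the identity on which everything rests. For scalar weights it is the
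``$\delta$ lemma'' of Degani, Schiff and Tannor \cite[\S5.1]{DST}, \cite{DS},
who deduce from it the exactness of the Gauss rule and the vanishing of the
orthogonal polynomial at the nodes. That idea is theirs, and theirs is the
work closest to ours. In Section 5 we show that the vector form of the identity
also settles the questions peculiar to matrix weights. A second use of
Parseval's identity and a count give the multiplicities of the zeros, the
Jordan structure and the formula for the coefficients.

Other treatments of matrix Gaussian quadrature are due to Dur\'an \cite{D} and
Dur\'an and L\'opez-Rodr\'{\i}guez \cite{DL}, who use the adjugate of $P_n(x)$
and partial fractions, and to Dette and Studden \cite{DeS}, who use the
geometry of moment spaces. The shortest earlier route known to us is the block
form of the method of Golub and Welsch \cite{GW}; see Sinap \cite{S} and Golub
and Meurant \cite{GM}. On that route one establishes the three-term recurrence,
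solves it to describe the eigenvectors of the truncated block Jacobi matrix,
and matches the eigenvalues with the zeros of $P_n(x)$. Exactness is then
obtained from the band structure or from a division by $P_n(x)$. We diagonalize
the same operator, but we use only its symmetry. The recurrence, the
computation of the eigenvectors and the argument for exactness are all replaced
by one division by the scalar polynomial $x-\lambda$, followed by Parseval's
identity.

\section{Matrix polynomials}
Let $P(x)$ be a real $p\times p$ matrix polynomial of degree $n$ with
non-singular leading coefficient. Its {\it zeros} $x_1,\ldots,x_k$ are the
distinct complex zeros of $\det P(x)$. Their multiplicities satisfy
$m_1+\cdots+m_k=np$. A {\it rootvector} at $x_i$ is a non-zero vector in
$\ker P(x_i)\subset\mathbb{C}^p$. Vectors $v_0\neq0,v_1,\ldots,v_{\mu-1}$ form a
{\it Jordan chain} of length $\mu$ at $x_i$ if $(x-x_i)^{\mu}$ divides
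$P(x)\sum_l v_l(x-x_i)^l$.

To form a {\it Jordan pair} $(X,J)$ one selects, at each $x_i$, chains of total
length $m_i$ whose first vectors are linearly independent. The vectors of these
chains are the columns of a $p\times m_i$ matrix $X_i$. Then
$X=(X_1\ \ldots\ X_k)$, and $J$ has one Jordan block for each chain. We need
only the following standard fact.

\begin{proposition}\label{mult}
We have $\dim\ker P(x_i)\le m_i$. If equality holds, then every Jordan chain at
$x_i$ has length $1$, so that the columns of $X_i$ are a basis of
$\ker P(x_i)$.
\end{proposition}

\head{Proof}
Take a basis $b_1,\ldots,b_p$ of $\mathbb{C}^p$ whose first $d$ vectors span
$\ker P(x_i)$, take any vector $w$, and put
$$ B(x)=\bigl(\,b_1+(x-x_i)w\quad b_2\quad\ldots\quad b_p\,\bigr). $$
Since $B(x_i)$ is non-singular, $\det(P(x)B(x))$ vanishes at $x_i$ to order
$m_i$. The first $d$ columns of $P(x)B(x)$ are divisible by $x-x_i$, so
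$d\le m_i$. If some chain begins with $v_0,v_1$, choose $b_1=v_0$ and $w=v_1$.
The first column is then divisible by $(x-x_i)^2$, so $d<m_i$.\done

\section{Orthogonal matrix polynomials}
Let $W(x)$ be a real symmetric $p\times p$ matrix function which is integrable
and almost everywhere positive definite on $[a,b]$. If the interval is
infinite, we assume that all moments exist. For real matrix polynomials with
$p$ columns and {\it any number of rows} we write
$$ \ip{F}{G}=\int_a^b F(x)\,W(x)\,G(x)^T\,dx. $$
On polynomials with one row this is an ordinary inner product, because a
non-zero polynomial vanishes at only finitely many points. In general the
entries of $\ip{F}{G}$ are the inner products of the rows of $F$ with those of
$G$.

Fix $n\ge1$ and let $H$ be the Euclidean space of row polynomials of degree
$\le n-1$, which has dimension $np$. If $e_1,\ldots,e_{np}$ is an orthonormal
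basis of $H$ and $\deg G\le n-1$, then $G=\sum_j\ip{G}{e_j}e_j$. This gives
Parseval's identity
\begin{equation}\label{parseval}
\ip{F}{G}=\sum_{j=1}^{np}\ip{F}{e_j}\,\ip{G}{e_j}^T,\qquad \deg G\le n-1,
\end{equation}
with no restriction on the degree of $F$.

The {\it orthonormal matrix polynomials} are $p\times p$ polynomials $P_l(x)$
of degree $l$, with non-singular leading coefficients, such that
$\ip{P_l}{P_m}=\delta_{l,m}I$. One such sequence is obtained by applying the
Gram-Schmidt process to the rows of $I,xI,x^2I,\ldots$, and what follows holds
for any of them. The $np$ rows of $P_0,\ldots,P_{n-1}$ are orthonormal, so they
are a basis of $H$, and the rows of $P_n$ are orthogonal to $H$. The
{\it reproducing kernel} is
$$ K_{n-1}(x,y)=\sum_{l=0}^{n-1}P_l(y)^TP_l(x). $$

\section{An interpolating basis}
The space $H$ has a second orthonormal basis, in which coordinates are found by
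evaluation. The case $p=1$ is the lemma of \cite{DST}, \cite{DS}.

\begin{proposition}\label{basis}
There are an orthonormal basis $f_1,\ldots,f_{np}$ of $H$, points
$\lambda_j\in[a,b]$ and column vectors $u_j\in\mathbb{R}^p$ such that
\begin{equation}\label{key}
\ip{F}{f_j}=F(\lambda_j)\,u_j\qquad\mbox{whenever }\deg F\le n.
\end{equation}
\end{proposition}

\head{Proof}
The bilinear form $\ip{xg}{f}$ on $H$ is symmetric. By the spectral theorem
there are an orthonormal basis $f_1,\ldots,f_{np}$ and real numbers $\lambda_j$
with
$$ \ip{(x-\lambda_j)g}{f_j}=0\qquad\mbox{for all }g\in H. $$
Taking $g=f_j$ shows that $\lambda_j$ is the mean of the probability density
$f_jWf_j^T$, so $\lambda_j\in[a,b]$. Now write
$F(x)=F(\lambda_j)+(x-\lambda_j)Q(x)$. The rows of $Q$ belong to $H$, so the
second term is orthogonal to $f_j$. Hence \eqref{key} holds with
$u_j=\ip{I}{f_j}$.\done

Taking $F=f_r$ gives $f_r(\lambda_j)u_j=\delta_{r,j}$, so the $f_j$ play the
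part of the fundamental polynomials of Lagrange interpolation.

\section{Gaussian quadrature}
We consider formulas
\begin{equation}\label{rule}
\int_a^b F(x)\,W(x)\,G(x)^T\,dx\simeq\sum_{i=1}^k F(x_i)\,\Lambda_i\,G(x_i)^T,
\end{equation}
where $F$, $G$ and the $\Lambda_i$ are real and of size $p\times p$.

\subsection{Quadrature formulas}
The formulas admitted in \cite{SVA} satisfy
$\sum_i\operatorname{rank}\Lambda_i\le np$. The classical argument shows that
their degree of precision is at most $2n-1$.

\begin{theorem}
If $\sum_i\operatorname{rank}\Lambda_i\le np$, then \eqref{rule} is inexact for
some matrix polynomial $F=G$ of degree $\le n$.
\end{theorem}

\head{Proof}
A row polynomial $f$ of degree $\le n$ has $(n+1)p$ coefficients, and the
equations $f(x_i)\Lambda_i=0$ impose at most $np$ independent linear conditions.
Take a solution $f\ne0$ and let every row of $F=G$ be $f$. The sum in
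\eqref{rule} is zero, while each entry of the integral is $\ip{f}{f}>0$.\done

The main theorem says that this bound is attained.

\begin{theorem}[Sinap and Van Assche]\label{main}
Let $x_1,\ldots,x_k$ be the zeros of $P_n(x)$, with multiplicities
$m_1,\ldots,m_k$, and let $(X,J)$ be any Jordan pair of $P_n(x)$, with
$X=(X_1\ \ldots\ X_k)$. Then the zeros lie in $[a,b]$, the matrix $J$ is
diagonal, and the matrices
$$ L_i=X_i^T\,K_{n-1}(x_i,x_i)\,X_i $$
are non-singular. The coefficients
$$ \Lambda_i=X_i\,L_i^{-1}\,X_i^T $$
are positive semidefinite of rank $m_i$, and with these nodes and coefficients
\eqref{rule} is exact for all matrix polynomials with $\deg F+\deg G\le 2n-1$.
\end{theorem}

\head{Proof}
Take $f_j$, $\lambda_j$ and $u_j$ from Proposition \ref{basis}. We insert
\eqref{key} in Parseval's identity \eqref{parseval}, once for each of our two
bases of $H$, and then we count.
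\begin{itemize}
\item[(a)] {\it The basis $f_1,\ldots,f_{np}$.} For $0\le s\le n$ and
$0\le t\le n-1$,
$$ \int_a^b x^{s+t}\,W(x)\,dx=\ip{x^sI}{x^tI}
   =\sum_{j=1}^{np}\lambda_j^{s+t}\,u_ju_j^T. $$
The exponent $s+t$ takes every value from $0$ to $2n-1$. Expanding $F$ and $G$
in powers of $x$, we therefore get
\begin{equation}\label{exact}
\ip{F}{G}=\sum_{j=1}^{np}F(\lambda_j)\,u_ju_j^T\,G(\lambda_j)^T,
\qquad \deg F+\deg G\le2n-1.
\end{equation}

\item[(b)] {\it The basis of rows of $P_0,\ldots,P_{n-1}$.} For all $j$ and $r$,
\begin{equation}\label{dual}
\delta_{j,r}=\ip{f_j}{f_r}=\sum_{l=0}^{n-1}\ip{P_l}{f_j}^T\ip{P_l}{f_r}
=u_j^T\,K_{n-1}(\lambda_r,\lambda_j)\,u_r.
\end{equation}

\item[(c)] {\it The count.} By \eqref{key} we have
$P_n(\lambda_j)u_j=\ip{P_n}{f_j}=0$, and $u_j\ne0$ by \eqref{dual}. So each
$\lambda_j$ is one of the zeros $x_i$. Let $d_i$ be the number of indices $j$
with $\lambda_j=x_i$, and let $U_i$ be the $p\times d_i$ matrix of the
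corresponding $u_j$. By \eqref{dual},
\begin{equation}\label{normal}
U_i^T\,K_{n-1}(x_i,x_i)\,U_i=I,
\end{equation}
so the columns of $U_i$ are linearly independent. With Proposition \ref{mult}
this gives
$$ d_i\le\dim\ker P_n(x_i)\le m_i. $$
Since $\sum_i d_i=np=\sum_i m_i$, equality holds throughout. In particular every
zero is some $\lambda_j$ and lies in $[a,b]$. By Proposition \ref{mult}, $J$ is
diagonal and the columns of $X_i$, like those of $U_i$, are a basis of
$\ker P_n(x_i)$.
\end{itemize}
Thus $X_i=U_iS_i$ with $S_i$ non-singular. By \eqref{normal}, $L_i=S_i^TS_i$ is
non-singular too, and
$$ \Lambda_i=U_iS_i\,(S_i^TS_i)^{-1}S_i^TU_i^T=U_iU_i^T
   =\sum_{j:\ \lambda_j=x_i}u_ju_j^T. $$
This matrix is positive semidefinite of rank $m_i$, and \eqref{exact} is the
asserted formula.\done

\head{Special case.}
Let $n=1$, $\int_a^bW(x)\,dx=I$ and $A=\int_a^bxW(x)\,dx$. Then $K_0=I$ and
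$P_1(x)$ equals $xI-A$ up to a non-singular left factor. So the $\Lambda_i$ are
the orthogonal projections on the eigenspaces of $A$, and exactness reads
$I=\sum_i\Lambda_i$, $A=\sum_ix_i\Lambda_i$. Every real symmetric $A$ occurs:
take $W(x)=(I+3xA/c^2)/(2c)$ on $[-c,c]$ with $c>3\|A\|_2$. The spectral
theorem used in Section 4 is thus the first case of Theorem \ref{main}, and any
proof has to use it or reprove it.

\head{Example.}
Take $n=2$ and the weight considered in \cite{SVA},
$$ W(x)=\operatorname{diag}\Bigl(\tfrac1\pi(1-x^2)^{-1/2},\
   \tfrac2\pi(1-x^2)^{1/2}\Bigr),\qquad -1<x<1. $$
The $f_j$ are $2^{-1/2}(1\pm\sqrt2\,x,\ 0)$ with $\lambda_j=\pm1/\sqrt2$, and
$2^{-1/2}(0,\ 1\pm2x)$ with $\lambda_j=\pm1/2$. The $u_j$ are $2^{-1/2}(1,0)^T$
and $2^{-1/2}(0,1)^T$ respectively. The coefficients are therefore
$\operatorname{diag}(1/2,0)$ at $\pm1/\sqrt2$ and $\operatorname{diag}(0,1/2)$
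at $\pm1/2$, in agreement with \cite{SVA}.

\subsection{Convergence}
Since the nodes lie in $[a,b]$ and the coefficients are positive semidefinite,
the convergence theorem \cite[Thm.~5.3]{SVA} follows by the usual scalar
argument.

\begin{theorem}
Let $[a,b]$ be finite, and let $x_i^{(n)}$ and $\Lambda_i^{(n)}$ be the nodes
and coefficients of Theorem \ref{main}. For continuous $F$ and $G$,
$$ \lim_{n\to\infty}\sum_iF(x_i^{(n)})\,\Lambda_i^{(n)}\,G(x_i^{(n)})^T
   =\int_a^bF(x)\,W(x)\,G(x)^T\,dx. $$
\end{theorem}

\head{Proof}
For a continuous real function $h$ consider the symmetric matrix
$$ E_n(h)=\int_a^bh(x)\,W(x)\,dx-\sum_ih(x_i^{(n)})\,\Lambda_i^{(n)}. $$
The $(r,s)$ entry of the quadrature error is
$\sum_{\alpha,\beta}E_n(F_{r,\alpha}G_{s,\beta})_{\alpha,\beta}$, so it is
enough to prove that $E_n(h)\to0$. Given $\varepsilon>0$, the theorem of
Weierstrass provides a polynomial $q$ with $|h-q|\le\varepsilon$ on $[a,b]$.
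When $2n-1\ge\deg q$ we have $E_n(h)=E_n(h-q)$. Put
$M=\int_a^bW(x)\,dx=\sum_i\Lambda_i^{(n)}$. Since $W(x)$ and the
$\Lambda_i^{(n)}$ are positive semidefinite,
$$ -2\varepsilon M\le E_n(h-q)\le2\varepsilon M $$
in the order of symmetric matrices. Hence
$\|E_n(h)\|_2\le2\varepsilon\|M\|_2$ for all large $n$.\done

\end{document}
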